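# A short proof that the concordance group of long virtual knots is not abelian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit homomorphism from the concordance group $\mathscr{VC}$ of long virtual knots onto the dihedral group of order 8. It is read directly from the Gauss word, and its invariance is a parity count on a disc. This proves Chrisman's theorem that $\mathscr{VC}$ is not abelian from the definitions, with no machine computation. The proof also applies to long flat knots. A version with signs shows that commuting elements of $\mathscr{VC}$ have linearly dependent writhe polynomials.

## 1. Introduction

**Previous results.** Turaev asked whether $\mathscr{VC}$ is abelian [14, §6.5]; see also [1]. Chrisman proved that it is not [6, §7.4], and his proof is the only one I know. It uses Bar-Natan's Zh map and Satoh's Tube map to pass to surfaces in dimension four. Stallings' theorem then shows that an extended Artin representation is a concordance invariant. Finally, a computer calculation separates two products in $F/F_8$, where $F$ is free of rank two and $F_8$ is the eighth term of its lower central series.

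Non-commutativity up to Reidemeister moves is a weaker statement and was known earlier. It is due to Manturov [9] for long virtual knots (see also [5]), and to Silver and Williams [12] for long flat knots, whose crossings carry no over/under information.

**What is new.** Let
$$G=\langle s,t\mid s^2=t^2=(st)^4=1\rangle$$
be the dihedral group of order 8.

**Theorem 1.** *There is a surjective homomorphism $\Phi:\mathscr{VC}\to G$. In particular, $\mathscr{VC}$ is not abelian. The same holds for the concordance group of long flat knots, which is a quotient of $\mathscr{VC}$.*

The proof occupies Sections 2 and 3. It uses only the definition of concordance and elementary facts about curves in a disc. Section 4, which is not needed for Theorem 1, proves a general criterion that also covers the pair of knots used by Chrisman.

**Theorem 2.** *If two long virtual knots commute in $\mathscr{VC}$, then their writhe polynomials are linearly dependent over $\mathbb Q$.*

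The other contents of [6], such as the extended Milnor invariants and the tabulation of slice knots, are neither used nor reproved here.

**Sources of ideas.** Our heights and labels are the standard arc labelling and crossing index [4, 7, 13]. Studying the double curves on a spanning disc goes back to Carter [2]. Manturov [10] obtained a slice obstruction by reading a word in involutions along a knot and extending parity over the disc. His invariant takes values in a cyclic subgroup, so it cannot detect non-commutativity. The comparison of boundary words with triple points is analogous to the Mellor–Melvin description of the triple linking number [11]. The new ingredient is a choice of letters for which every third Reidemeister move interchanges $s$ and $t$ an even number of times.

## 2. The invariant

### Concordance

A *long virtual knot diagram* is a generic immersed arc in a rectangle, running from the left side to the right side, with each crossing marked classical or virtual. The product $K\#L$ is concatenation.

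We use the definition of concordance in [6, §§2.1, 5.1], due to Kauffman [8]. For its equivalence with the definition by thickened surfaces, see [3] and [6, §2.1]. A *concordance* from $K$ to $K'$ is a movie of oriented diagrams made of Reidemeister moves, detour moves, births, deaths and saddles. Its trace is required to be connected, and
$$\#\text{births}-\#\text{saddles}+\#\text{deaths}=0 .$$
Here the *trace* $S$ is the abstract surface obtained by stacking the 1-manifolds that parametrize the diagrams of the movie. It is connected, has nonempty boundary and has Euler characteristic 1. Hence **$S$ is a disc**. Its boundary consists of $K$ at the bottom, $K'$ at the top, and two sides traced by the endpoints.

The concordance classes form the group $\mathscr{VC}$ under $\#$. The flat concordance group is defined in the same way, with all over/under information forgotten.

### Heights and labels

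A diagram passes twice through each classical crossing. We call these two points of the parametrizing 1-manifold *passages*, and write $p'$ for the partner of the passage $p$. Virtual crossings are ignored throughout.

Put $\varepsilon(p)=+1$ if at $p$ we cross the other strand from its left to its right, and $\varepsilon(p)=-1$ otherwise. Then $\varepsilon(p')=-\varepsilon(p)$.

Walk along $K$ with a counter $h$ that starts at $0$ and changes by $\varepsilon(p)$ at each passage $p$. The *height* $h(p)$ is the smaller of the values just before and just after $p$. The *label* of $p$ is
$$\ell(p)=h(p)-h(p').$$
Give each passage a *letter*
$$g(p)=\begin{cases}s&\text{if }\ell(p)=1,\\ t&\text{if }\ell(p)=-1\text{ or }2,\\ 1&\text{otherwise.}\end{cases}$$
If $p_1,\dots,p_{2n}$ are the passages of $K$ in order, define
$$\Phi(K)=g(p_1)g(p_2)\cdots g(p_{2n})\in G .$$
The counter ends at $0$, so $\Phi(K\#L)=\Phi(K)\Phi(L)$.

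### Two examples

Write $a$ and $\bar a$ for the positive and negative passages through a crossing $a$. Any ordering of such pairs of symbols comes from a diagram: draw the crossings, join them in the given order, and make all further intersections virtual. Let $A$ and $B$ be the following diagrams, with any over/under information.

| $A$ | $a$ | $b$ | $c$ | $\bar b$ | $\bar a$ | $\bar c$ |
|---|---|---|---|---|---|---|
| height | 0 | 1 | 2 | 2 | 1 | 0 |
| label | −1 | −1 | 2 | 1 | 1 | −2 |

| $B$ | $a$ | $b$ | $c$ | $d$ | $\bar c$ | $\bar b$ | $\bar a$ | $\bar d$ |
|---|---|---|---|---|---|---|---|---|
| height | 0 | 1 | 2 | 3 | 3 | 2 | 1 | 0 |
| label | −1 | −1 | −1 | 3 | 1 | 1 | 1 | −3 |

Thus
$$\Phi(A)=t^3s^2=t,\qquad \Phi(B)=t^3s^3=ts .$$
These elements generate $G$, and $\Phi(A\#B)=s\ne tst=\Phi(B\#A)$. To prove Theorem 1, it remains to show that $\Phi$ is a concordance invariant.

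## 3. Proof of concordance invariance

Let the disc $S$ be the trace of a concordance from $K$ to $K'$. As the movie plays, the passages trace out a system of curves $\Gamma\subset S$. Births, deaths, saddles and detour moves do not affect the passages. The Reidemeister moves act as follows.

- A first move creates or cancels two adjacent passages of opposite signs. There a curve of $\Gamma$ turns around.
- A second move does the same on each of its two strands.
- A third move interchanges two adjacent passages on each of its three strands. This gives three transverse double points of $\Gamma$.

So $\Gamma$ consists of immersed circles and of immersed arcs ending at the passages of $K$ and $K'$. All its double points come from third moves.

Co-orient $\Gamma$ at a passage $p$ by $\varepsilon(p)$ times the direction of the strand. This is consistent where a curve turns around, because the two passages that meet there have opposite signs.

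**Step 1. The counter extends over the disc.** For $x\in S\setminus\Gamma$, let $h(x)$ be the signed number of times that a path from the left side of $S$ to $x$ crosses $\Gamma$. This is independent of the path because $S$ is simply connected. On $K$ and $K'$ it is the counter defined above. In every diagram of the movie, $h$ changes by $\varepsilon(p)$ at each passage $p$. We can therefore define heights, labels and letters throughout the movie by the same formulas.

**Step 2. The label is constant along each curve of $\Gamma$.** The heights $h(p)$ and $h(p')$ stay constant unless their crossing takes part in a Reidemeister move. In a first move, $p$ and $p'$ are adjacent and have opposite signs. Their heights are therefore equal, and both labels are $0$.

Consider a second or third move, performed in a small disc in the plane. Each strand $j$ of the move divides that disc in two. Let $\chi_j$ be $1$ on its right and $0$ on its left. Along strand $i$, the functions $h$ and $\sum_{j\ne i}\chi_j$ have the same jumps, so
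$$h=c_i+\sum_{j\ne i}\chi_j\qquad\text{on strand } i$$
for some integer $c_i$. Evaluating at an endpoint of the strand shows that $c_i$ is the same before and after the move.

At a crossing $x$ of strands $i$ and $j$, the two passages have heights $c_i+e$ and $c_j+e$. Here $e=\chi_k(x)$ if there is a third strand $k$, and $e=0$ otherwise. Hence, both before and after the move,
$$\text{a passage of strand } i \text{ across strand } j \text{ has label } c_i-c_j. \tag{1}$$
So the passages joined in a second move have equal labels, and no label changes in a third move. Each curve of $\Gamma$ therefore carries a single label, and a single letter $s$, $t$ or $1$.

**Step 3. The $s$-curves cross the $t$-curves an even number of times.** Consider a third move with strands $i,j,k$. By (1), the two curves that cross on strand $i$ have labels $c_i-c_j$ and $c_i-c_k$. Their letters are $s$ and $t$, in some order, exactly when these labels form the set $\{1,-1\}$ or $\{1,2\}$. Equivalently,
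$$\{c_j,c_k\}=\{c_i-1,\ c_i+1\}\quad\text{or}\quad\{c_j,c_k\}=\{c_i-1,\ c_i-2\}.$$
This says that the three constants are consecutive integers, and that $c_i$ is the middle one or the largest one. So each third move produces either two such crossings or none.

**Step 4. Read the boundary.** Let $P$ be the set of double points of $\Gamma$. To a loop in $S\setminus P$ transverse to $\Gamma$, assign the product, in order, of the letters of the curves it crosses. A generic homotopy in $S\setminus P$ only inserts or deletes squares of letters, and these are trivial in $G$. We obtain a homomorphism $\pi_1(S\setminus P)\to G$.

A small loop around a crossing of curves with letters $x$ and $y$ reads $xyxy$. If $\{x,y\}=\{s,t\}$, this is the central element $z=(st)^2=(ts)^2$ of order two. Otherwise it is $1$.

Since $S$ is a disc, its boundary is a product of conjugates of these small loops, one for each point of $P$. By Step 3 it reads an even power of $z$, which is $1$. But the boundary also reads $\Phi(K)\Phi(K')^{-1}$. Hence $\Phi(K)=\Phi(K')$.

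Over/under information was never used, so the argument applies equally to flat diagrams. This proves Theorem 1. ∎

The knots $A\#B$ and $B\#A$ have the same closure. So we also recover Chrisman's corollary that non-concordant long virtual knots can have concordant closures.

## 4. The version with signs

For a classical crossing with over-passage $p$, the number $\varepsilon(p)$ is the usual sign of the crossing, and $\ell(p)$ is its *index*. Let $w_k(K)$ be the sum of the signs of the crossings of index $k$. The *writhe polynomial* [4, 7], in the normalization used here, is
$$W_K(q)=\sum_{k\neq0}w_k(K)\,q^k .$$
Clearly $W_{K\#L}=W_K+W_L$.

**Proof of Theorem 2.** Let $S$ be the trace of a concordance from $K\#L$ to $L\#K$, with its labelled curves $\Gamma$. For nonzero integers $k,m,n$, put
$$v_k=(w_k(K),w_k(L)),\qquad [m,n]=\det(v_m,v_n).$$
We must show that the vectors $v_k$ lie on one line through the origin.

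A curve with nonzero label takes part in no first move. The other moves preserve over and under along a curve, so it consists entirely of over-passages or entirely of under-passages. For $k\neq0$, let $O_k$ be the union of the over-curves with label $k$, and $U_k$ the union of the under-curves with label $-k$.

Orient $S$ by (strand direction, time). For two distinct families $X,Y$ among the $O_k$ and $U_k$, let $X\cdot Y$ be their algebraic intersection number. A crossing counts $+1$ when the co-orientations of $X$ and $Y$, in that order, form a positive basis. We compute these numbers in two ways.

*From the boundary.* Define $h_X$ as in Step 1, but counting only crossings with $X$. The signed number of crossings with $X$ along an arc of $Y$ is the difference of the values of $h_X$ at its ends. Along a closed curve of $Y$ it is zero. Hence
$$X\cdot Y=\sum_{p\in Y\cap\,\mathrm{bottom}}\varepsilon(p)h_X(p)\;-\sum_{p\in Y\cap\,\mathrm{top}}\varepsilon(p)h_X(p).$$
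Each of these sums equals $\sum\varepsilon(r)\varepsilon(p)$, taken over the pairs of passages $r\in X$, $p\in Y$ of that diagram with $r$ before $p$. Pairs lying within $K$, or within $L$, cancel between bottom and top. What remains is $x(K)y(L)-x(L)y(K)$, where $x$ and $y$ denote the sums of $\varepsilon$ over the passages in $X$ and $Y$. These sums are $w_k$ for $O_k$ and $-w_k$ for $U_k$. Therefore
$$O_m\cdot O_n=[m,n]\quad(m\ne n),\qquad O_m\cdot U_n=-[m,n]. \tag{2}$$

*From the third moves.* Number the top, middle and bottom strands of a third move $1,2,3$. Model the move by three moving lines. They sweep out planes $\lambda_i=0$ in space-time, where the linear form $\lambda_i$ is positive on the right of strand $i$.

On plane $i$, the curves of $\Gamma$ are $\lambda_j=0$ and $\lambda_k=0$, co-oriented by $\lambda_j$ and $\lambda_k$. Their intersection sign, in that order, is the sign of $\det(\lambda_i,\lambda_j,\lambda_k)$.

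For distinct nonzero $m,n$, let $N(m,n)$ be the sum of $\operatorname{sign}\det(\lambda_1,\lambda_2,\lambda_3)$ over all third moves with $c_1-c_2=m$ and $c_1-c_3=n$. Two over-curves cross only on a top strand. An over-curve crosses an under-curve only on a middle strand. By (1) and the cyclic symmetry of the determinant,
$$O_m\cdot O_n=N(m,n)-N(n,m),\qquad O_{n-m}\cdot U_m=N(m,n). \tag{3}$$

Combining (2) and (3) gives, for all distinct nonzero $m,n$,
$$[m,n]=[m,n-m]-[n,m-n]. \tag{4}$$

If every $v_k$ is zero, we are done. Otherwise choose $m$ with $v_m\ne0$ and $|m|$ maximal, and let $k\neq0$.

- If $k$ has the same sign as $m$, take $n=m+k$. Then $v_n=0$, and (4) gives $[m,k]=0$.
- If $k$ has the opposite sign, take $n=k$. Then $v_{k-m}=v_{m-k}=0$, and (4) again gives $[m,k]=0$.

So every $v_k$ is a rational multiple of $v_m$. ∎

**Chrisman's pair.** The long knots used in [6] have the following Gauss codes.

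| Gauss code | heights | $W$ |
|---|---|---|
| O1− O2− U1− U2− | −1, −2, −2, −1 | $-q-q^{-1}$ |
| O1− O2− U1− O3+ U2− U3+ | −1, −2, −2, −1, 0, 0 | $-q+q^{-1}-q^{-2}$ |

The two polynomials are linearly independent, so by Theorem 2 these knots do not commute in $\mathscr{VC}$.

**Corollary.** *The group $\mathscr{VC}$ has no abelian subgroup of finite index. Every long virtual knot that is central in $\mathscr{VC}$ has zero writhe polynomial.*

*Proof.* A subgroup of finite index contains positive powers of both knots above. Since $W$ is additive, these powers have independent writhe polynomials, so they do not commute. The writhe polynomial of a central element is a rational multiple of each of the two independent polynomials above, so it is zero. ∎
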